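# On the limit experiment for testing uniformity in high dimensions, and the optimality of Sobolev tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing uniformity on a high-dimensional sphere against an arbitrary local alternative known up to a rotation. More generally, the rotations may be replaced by any compact group without low-dimensional representations. Let $Z$ be the limiting overlap between the alternative and a random rotation of it. We show that: (*i*) strictly below the signal strength at which consistent tests appear, the limit experiment is always a Gaussian shift, with variance $\log\mathrm E\,e^{Z}$; (*ii*) with or without contiguity, $U$-statistics of order $m$ recover exactly the first $m$ terms of the cumulant series of this variance; and (*iii*) in the regime of (*i*), Sobolev tests have non-trivial power whenever any test does, and they attain the power envelope if and only if $Z$ is normal. Neither a parametric model nor a bound on the second moment of the likelihood ratio is assumed.

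## 1 Introduction

Deciding whether directions are uniform on the unit sphere $\mathcal S^{p-1}$ is a basic problem of directional statistics, for which the Sobolev tests of Beran (1968) and Giné (1975) are the standard tool. García-Portugués, Paindaveine and Verdebout (2021), henceforth GPV, found their detection thresholds and local powers in fixed dimension under rotationally symmetric alternatives. GPV left open the cases of multi-spiked alternatives and of growing dimension. Behind both lies a more basic question: against a given alternative, how much power is available, and how much of it do Sobolev tests obtain?

In high dimensions, this has been studied one model at a time. Cutting, Paindaveine and Verdebout (2017) proved local asymptotic normality for von Mises–Fisher alternatives, and Ebner, García-Portugués and Verdebout (2025) derived the powers of Sobolev tests against them. The Watson model is treated in Cutting et al. (2022) and Jiang and Pham (2025). The latter authors observe that pairwise inner products capture the minimax rate in several models, and note that they have no such result for arbitrary alternatives. Gaussian limits of log-likelihood ratios are also known for spin glasses (Aizenman, Lebowitz and Ruelle, 1987) and spiked random matrices (Onatski, Moreira and Hallin, 2013; El Alaoui, Krzakala and Jordan, 2020), through arguments specific to each model.

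In the present paper, we show that the Gaussian limit follows from symmetry. Let $1+h$ be the density of an alternative, let $h_g$ be the image of $h$ under a random rotation $g$, and let $Z$ be the weak limit of the *overlap* $n\int hh_g$. Our main result, Theorem 2, states that if no test is consistent against $1+h_g$, then for every $\tau<1$ the log-likelihood ratio for $1+\tau h_g$ is asymptotically normal with variance
$$
\log \mathrm E\,e^{\tau^2Z}=\sum_{j\ge1}\frac{\kappa_j\tau^{2j}}{j!},\tag{1}
$$
where the $\kappa_j$ are the cumulants of $Z$. Only a Lindeberg condition is imposed on $h$, so the alternative may have any number of spikes. Every term of (1) is nonnegative, and the $j$th term is the information carried by $U$-statistics of order $j$ (Theorem 1). Sobolev tests collect the second term. On spheres, the variance of the overlap controls its other moments, so that even without contiguity, $U$-statistics of higher order cannot improve on the Sobolev detection threshold (Theorem 3).

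The closest general results come from the study of low-degree polynomials, where moments of the overlap are a standard tool (Kunisky, Wein and Bandeira, 2019). Moitra and Wein (2023) and Nagda and Wein (2026) use the low-degree likelihood ratio to bound the power of tests in the spiked Wigner model. The latter paper also treats additive Gaussian models that satisfy two further assumptions, and the last step of our proof of Theorem 2 is in its spirit. Low-degree bounds for finitely many hidden directions are given by Joshi et al. (2025) and Latourelle-Vigeant and Misiakiewicz (2026). Diakonikolas et al. (2025) and Hsieh et al. (2026) bound the rejection probabilities of certain polynomial tests.

Our proofs borrow several ideas. The multiplicity bound in Lemma 1 is the one used by Gowers (2008) for quasirandom groups. The central sequence is a cluster expansion, related to the cycle counts of Janson (1995) and the tensor cumulants of Kunisky, Moore and Wein (2024). The integration by parts follows Nourdin and Peccati (2009), and Lemma 4 rests on a weak form of reverse hypercontractivity (Mossel, Oleszkiewicz and Sen, 2013).

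Section 2 describes the testing problems. Section 3 studies tests of finite order and Section 4 studies all tests. Section 5 returns to Sobolev tests, and Section 6 lists open questions. Proofs are collected in the appendices.

Throughout, limits are taken as $n\to\infty$ and $\stackrel{\mathcal D}{\to}$ denotes weak convergence. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2$ inner products and norms, $\Phi$ for the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 2 Testing problems and tests of finite order

All objects in this section may depend on $n$. Let $(\mathcal X,\nu)$ be a standard probability space, and let $G$ be a compact metrizable group that acts measurably on $\mathcal X$ and preserves $\nu$. Its Haar probability measure is written $dg$. Fix $h\in L^2(\nu)$ with $h\ge-1$ and $\int h\,d\nu=0$, and put $h_g(u)=h(g^{-1}u)$.

We observe independent $U_1,\dots,U_n$ and test that their common law is $\nu$, against the alternative that it is $(1+\tau h_g)\nu$ for an unknown $g$. Here $\tau\in[0,1]$ is the signal strength. Write ${\rm P}_0$ and ${\rm P}_{\tau,g}$ for the laws of the sample, and let
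$$
{\rm P}_\tau=\int {\rm P}_{\tau,g}\,dg,\qquad L_\tau=\frac{d{\rm P}_\tau}{d{\rm P}_0},\qquad Z_n=n\langle h,h_g\rangle ,
$$
where $g$ is Haar distributed in the definition of $Z_n$. The power of a test under ${\rm P}_\tau$ bounds its worst-case power over $g$, with equality for invariant tests. In particular, the Neyman–Pearson test based on $L_\tau$ is maximin.

We use two assumptions.

**(Q)** The smallest dimension $D_n$ of a non-trivial irreducible real representation of $G$ diverges.

**(L)** For every $\varepsilon>0$, $\;n\int h^2\,\mathbb I[|h|>\varepsilon]\,d\nu\to0$.

Assumption (Q) holds for $SO(p)$, $SU(p)$ and the alternating groups $A_p$ as $p\to\infty$. It therefore covers uniformity on spheres and on Stiefel and Grassmann manifolds. It also covers the symmetry problems of GPV, which are uniformity problems for projected signs.

Assumption (L) says that the alternatives are local. It holds if $\|h\|_\infty\to0$, or if $n\int|h|^s d\nu\to0$ for some $s>2$. It does not bound $n\|h\|^2$, so the problem may be trivial when $g$ is known.

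Every $T\in L^2({\rm P}_0)$ has a Hoeffding decomposition $T=\sum_{B\subset\{1,\dots,n\}}T_B$, where $T_B$ depends on $U_B=(U_i)_{i\in B}$ and is centered in each of these variables. Let $\mathcal V_m$ be the space of statistics with $T_B=0$ for $|B|>m$. It contains all $U$-statistics of order at most $m$ with square-integrable kernels.

A *test of order $m$* and level $\alpha$ rejects when $\mathbf T_n\in \mathcal R$, where:

- $\mathbf T_n$ is a vector of fixed length, with entries in $\mathcal V_m$ that are bounded in $L^2({\rm P}_0)$;
- $\mathbf T_n\stackrel{\mathcal D}{\to}\mathbf T$ under ${\rm P}_0$;
- $\mathcal R$ is a Borel set with ${\rm P}[\mathbf T\in\mathcal R]=\alpha$ and ${\rm P}[\mathbf T\in\partial\mathcal R]=0$.

The kernels may change freely with $n$ and need not be invariant.

## 3 Asymptotics under the alternative: tests of finite order

Choose $\varepsilon_n\to0$ so slowly that (L) holds with $\varepsilon=\varepsilon_n$, and let $\tilde h$ be $h\,\mathbb I[|h|\le\varepsilon_n]$ minus its mean. Let $k_j(u_1,\dots,u_j)$ be the joint cumulant of $\tilde h_g(u_1),\dots,\tilde h_g(u_j)$ for Haar distributed $g$. Define the invariant statistics
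$$
S_j=\sum_{|A|=j}k_j(U_A),\qquad \Delta_{n,m}=\sum_{j=1}^m\tau^jS_j .
$$

**Theorem 1.** *Assume (Q) and (L), that $\sup_n\mathrm E|Z_n|^j<\infty$ for every $j$, and that $Z_n\stackrel{\mathcal D}{\to}Z$. Then the cumulants $\kappa_j$ of $Z$ are nonnegative and (1) holds in $[0,\infty]$. Fix $m\ge1$ and $\tau\in[0,1]$, and put $\sigma_m^2=\sum_{j=1}^m\kappa_j\tau^{2j}/j!$. Then:*

*(i) under ${\rm P}_0$, $\Delta_{n,m}\stackrel{\mathcal D}{\to}\mathcal N(0,\sigma_m^2)$;*

*(ii) let $\mathbf T_n$ be a vector of fixed length with entries in $\mathcal V_m$, bounded in $L^2({\rm P}_0)$. If $(\mathbf T_n,\Delta_{n,m})\stackrel{\mathcal D}{\to}(\mathbf T,\Delta)$ under ${\rm P}_0$, then under ${\rm P}_\tau$ it converges weakly to the law with density $e^{\Delta-\sigma_m^2/2}$ with respect to that of $(\mathbf T,\Delta)$;*

*(iii) every test of order $m$ and level $\alpha$ has asymptotic power at most $1-\Phi(z_\alpha-\sigma_m)$ under ${\rm P}_\tau$. If $\sigma_m>0$, the test that rejects when $\Delta_{n,m}>\sigma_mz_\alpha$ attains this bound.*

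Part (*ii*) has the form of Le Cam's third lemma, but contiguity is not assumed. The hypotheses ${\rm P}_\tau$ and ${\rm P}_0$ may be asymptotically singular and still look like a Gaussian shift to all statistics of order $m$.

## 4 Asymptotics under the alternative: the limit experiment

The next result removes both the moment assumption and the restriction on the tests. Its hypothesis says that no test of ${\rm P}_0$ against ${\rm P}_1$ has both error probabilities tending to zero along a subsequence.

**Theorem 2.** *Assume (Q) and (L), and that $\limsup_n d_{\rm TV}({\rm P}_0,{\rm P}_1)<1$. Then all moments of $Z_n$ are bounded, so $Z_n$ converges weakly along subsequences. Suppose that $Z_n\stackrel{\mathcal D}{\to}Z$, and fix $\tau\in[0,1)$. Then:*

*(i) $\sigma^2:=\log\mathrm E\,e^{\tau^2Z}$ is finite and, under ${\rm P}_0$,*
$$
\log L_\tau\stackrel{\mathcal D}{\to}\mathcal N(-\sigma^2/2,\ \sigma^2);
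$$

*(ii) for every $\varepsilon>0$, $\;\lim_{m\to\infty}\limsup_n{\rm P}_0\big[|\log L_\tau-\Delta_{n,m}+\sigma_m^2/2|>\varepsilon\big]=0$;*

*(iii) the maximin power of all level-$\alpha$ tests converges to $1-\Phi(z_\alpha-\sigma)$.*

The second moment $\mathrm E_0L_\tau^2=\mathrm E(1+\tau^2Z_n/n)^n$ may diverge because of rare large overlaps. Theorem 2 shows that such overlaps matter only in deciding where consistent tests appear. Below that point, the experiment depends on the alternative only through the weak limit $Z$.

None of the hypotheses can simply be dropped. Without (Q), one obtains the chi-square limits of GPV. Without (L), testing uniformity on $N$ cells with $n\asymp\sqrt N$ leads to Poisson counts of collisions. At $\tau=1$, sparse signals give non-Gaussian limits (Ingster, 1997).

The theorem transfers to Gaussian models, including spiked matrices and tensors whose prior is uniform on an orbit.

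**Corollary 1.** *Let $G$ satisfy (Q) and act orthogonally on $\mathbb R^N$, and let $x\in\mathbb R^N$. One observes $\tau gx+W$, where $W\sim\mathcal N(0,I_N)$ is independent of the Haar element $g$. Suppose that the total variation distance between the laws at $\tau=0$ and $\tau=1$ stays bounded away from one, and that $\langle x,gx\rangle\stackrel{\mathcal D}{\to}Z$. Then Parts (i) and (iii) of Theorem 2 hold for every $\tau<1$.*

## 5 Sobolev tests on high-dimensional spheres

Let $\mathcal X=\mathcal S^{p-1}$ and $G=SO(p)$, with $p\to\infty$. The space of spherical harmonics of degree $k$ has dimension $d_{p,k}\sim p^k/k!$ and reproducing kernel $q_{p,k}(u'v)$. Up to an affine map, a Sobolev statistic is
$$
T_v=\frac1n\sum_{i<j}\sum_{k\ge1}v_k^2\,q_{p,k}(U_i'U_j)\in\mathcal V_2 .
$$
We only consider Sobolev tests whose standardized statistic defines a test of order two in the sense of Section 2.

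Let $h^{(k)}$ be the projection of $h$ on the harmonics of degree $k$, and put
$$
\xi_{n,k}=\frac{n\|h^{(k)}\|^2}{\sqrt{d_{p,k}}},\qquad \xi_n^2=\sum_{k\ge1}\xi_{n,k}^2 .
$$
By Schur orthogonality, $\mathrm EZ_n=0$ and $\mathrm EZ_n^2=\xi_n^2$. Moreover $S_1=0$, and $S_2/n$ is the Sobolev statistic with $v_k^2=\|\tilde h^{(k)}\|^2/d_{p,k}$. Since the terms of (1) are nonnegative, Theorems 1 and 2 give the following result.

**Corollary 2.** *Under the assumptions of Theorem 2, with $0<\tau<1$, the largest asymptotic power of a Sobolev test is $1-\Phi\big(z_\alpha-\tau^2\sqrt{{\rm Var}[Z]/2}\big)$. It exceeds $\alpha$ whenever the maximin power of all tests does. The two coincide if and only if $Z$ is normal, possibly degenerate.*

Without contiguity, a search over rotations may succeed where Sobolev tests fail. Tests of finite order cannot, and one Sobolev test attains their common threshold against every alternative.

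**Theorem 3.** *Assume (L) and $n\|h\|^2\le p^\beta$ for a fixed positive integer $\beta$. Let $\phi^*$ be the level-$\alpha$ Sobolev test with $v_k^2=d_{p,k}^{-1/2}\,\mathbb I[k\le2\beta]$. Under ${\rm P}_1$:*

*(i) if $\xi_n\to0$, every test of finite order and level $\alpha$ has limiting power $\alpha$;*

*(ii) if $\xi_n$ stays in a compact subset of $(0,\infty)$, then Theorem 1 applies along subsequences, and the power of $\phi^*$ is*
$$
1-\Phi\Big(z_\alpha-\frac1{2\sqrt\beta}\sum_{k\le2\beta}\xi_{n,k}\Big)+o(1),
$$
*which stays bounded away from $\alpha$;*

*(iii) if $\xi_n\to\infty$, the power of $\phi^*$ tends to one.*

*If (L) is replaced by $\sup_n\|h\|<\infty$, the same conclusions hold for tests whose statistics are polynomials of bounded degree, with $\Delta_{n,m}$ built from a projection of $h$ on harmonics of bounded degree.*

The last sentence covers alternatives that do not approach uniformity.

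As an example, let the alternative in Theorem 3 be rotationally symmetric about $\theta$, with $\xi_{n,k}\to\xi_k<\infty$. Then $Z_n=\sum_k\xi_{n,k}\,q_{p,k}(\theta'g\theta)/\sqrt{d_{p,k}}$, so that
$$
Z=\sum_{k\le2\beta}\xi_kH_k(N)/\sqrt{k!},
$$
where $N$ is standard normal and the $H_k$ are the Hermite polynomials. There are three cases.

- If only $\xi_1$ is non-zero, the Rayleigh test is optimal among tests of all finite orders.
- If $\xi_k=0$ for $k\ge3$ and $\lambda=\sqrt2\,\xi_2\in(0,1)$, then $\log\mathrm Ee^Z=\frac{\xi_1^2}{2(1-\lambda)}-\frac12\log(1-\lambda)-\frac\lambda2$. Every Sobolev test is then inefficient.
- If $\lambda\ge1$, or if $\xi_k>0$ for some $k\ge3$, then $\mathrm Ee^Z=\infty$. The optimal power at order $m$ tends to one as $m\to\infty$, even when that of the best Sobolev test is close to $\alpha$.

For multi-spiked alternatives, only the law of $Z$ changes.

## 6 Perspectives for future research

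Theorem 2 describes the experiment below the strength at which consistent tests appear, but it does not locate that strength. It is also restricted to local alternatives. Without (L), we expect an infinitely divisible limit whose Poisson part records collisions, but we have not proved this. Other natural questions concern orders $m$ that grow with $n$, and composite null hypotheses such as rotational symmetry about an unspecified axis.

## A Proofs of Section 3

Let $\mathcal H$ be the space of centered functions in $L^2(\nu)$, so that $T_B\in\mathcal H^{\otimes B}$. For $K\in\mathcal H^{\otimes(a+b)}$, write $\|K\|_{a,b}$ for its norm as an operator from $\mathcal H^{\otimes b}$ to $\mathcal H^{\otimes a}$. This is at most $\|K\|$, with equality if $ab=0$. Put $M_j=\int h_g^{\otimes j}dg$, and note that
$$
n^j\|M_j\|^2=\mathrm EZ_n^j .\tag{2}
$$

**Reduction to bounded perturbations.** Let $r=h-\tilde h$. Then $n\|r\|^2\to0$ and $\|\tilde h\|_\infty\to0$. The chi-square divergence of $(1+\tau h)\nu$ from $(1+\tau\tilde h)\nu$ is eventually at most $2\|r\|^2$. Replacing $h$ by $\tilde h$ therefore changes ${\rm P}_{\tau,g}$ by $o(1)$ in total variation, uniformly in $g$.

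Let $\tilde Z_n$ be the overlap of $\tilde h$. Cauchy–Schwarz and (2) give
$$
\mathrm E(n\langle r,\tilde h_g\rangle)^{2j}\le(n\|r\|^2)^j(\mathrm E\tilde Z_n^{2j})^{1/2}.
$$
The variable $n\langle\tilde h,r_g\rangle$ has the same law as $n\langle r,\tilde h_g\rangle$, and $n|\langle r,r_g\rangle|\le n\|r\|^2$. Hence
$$
\|Z_n-\tilde Z_n\|_{2j}\le o(1)\big(1+\|\tilde Z_n\|_{2j}^{1/2}\big).\tag{3}
$$
Thus one overlap has bounded moments if and only if the other does, and they then have the same weak limits. In Appendices A and B we may therefore assume that $h=\tilde h$ and $\varepsilon:=\|h\|_\infty\to0$.

**Contractions.** For symmetric $K\in\mathcal H^{\otimes j}$, define an operator on $\mathcal V_m$ by
$$
\mathcal C(K)T=\sum_B\ \sum_{A\subset B,\,|A|=j}\int T_B\,K(u_A)\,d\nu^{\otimes A}(u_A).
$$
For a possibly random $K$,
$$
\mathrm E\|\mathcal C(K)T\|^2\le2^mn^j\,\big\|\mathrm E[K\otimes K]\big\|_{j,j}\,\|T\|^2.\tag{4}
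$$
Indeed, the component of $\mathcal C(K)T$ indexed by $C$ is the contraction with $K$ of $\sum_AT_{A\cup C}\in\mathcal H^{\otimes j}\otimes\mathcal H^{\otimes C}$, where $A$ ranges over the $j$-sets disjoint from $C$. This tensor has squared norm at most $n^j\sum_A\|T_{A\cup C}\|^2$. Each $B$ arises as $A\cup C$ at most $2^m$ times.

**Coupling.** Let $(V_i,V_i')$ be independent copies of a maximal coupling $(V,V')$ of $\nu$ and $(1+h)\nu$. Put $U_i=gV_i$ and $U_i^g=gV_i'$. Given $g$, the two samples have laws ${\rm P}_0$ and ${\rm P}_{1,g}$. For $\varphi\in\mathcal H$, define the centered variables
$$
I_g\varphi=\varphi(gV),\qquad J_g\varphi=\varphi(gV')-\langle\varphi,h_g\rangle .
$$
The map $I_g$ is an isometry, and $\|J_g\|^2\le1+\varepsilon$. On $\{V\ne V'\}$, the variables $V$ and $V'$ have sub-densities $h_-$ and $h_+$. Hence $\|J_g-I_g\|^2\le2\varepsilon$.

Expanding $\varphi(gV')=J_g\varphi+\langle\varphi,h_g\rangle$ in each variable gives
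$$
T(U^g)=\sum_CJ_g^{\otimes C}(\mathcal A_gT)_C,\qquad \mathcal A_g=\sum_{j=0}^m\mathcal C(h_g^{\otimes j}).\tag{5}
$$
Given $g$, the terms of this sum are orthogonal.

Formulae (4) and (5) require no moment assumption. In the rest of this appendix, the assumptions of Theorem 1 are in force. Replacing $h$ by $\tau h$, we take $\tau=1$.

**Lemma 1.** *For fixed $a,b\ge1$ and $1\le c\le j$:*

*(a) $n^{(a+b)/2}\|M_{a+b}-M_a\otimes M_b\|_{a,b}=O(D_n^{-1/2})$;*

*(b) $n^{(a+b)/2}\|k_{a+b}\|_{a,b}=O(D_n^{-1/2})$;*

*(c) $\sup_{u_1,\dots,u_c}n^{(j-c)/2}\|k_j(u_1,\dots,u_c,\cdot)\|=O(\varepsilon)$;*

*(d) $n^j\|k_j\|^2\to\kappa_j$.*

*Proof.* (a) The operator $\Sigma=M_{a+b}-M_a\otimes M_b$ commutes with $G$. It vanishes on every invariant $w$, because $\langle h_g^{\otimes b},w\rangle$ then does not depend on $g$. Each eigenspace of $\Sigma^*\Sigma$ with a non-zero eigenvalue is thus a representation without invariant vectors, and has dimension at least $D_n$. Hence $\|\Sigma\|_{a,b}\le\|\Sigma\|/\sqrt{D_n}$, and (2) concludes.

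(b) The moment–cumulant formulae are
$$
k_j=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\bigotimes_{B\in\pi}M_B,\qquad M_j=\sum_\pi k_\pi,\quad k_\pi:=\bigotimes_{B\in\pi}k_B,\tag{6}
$$
where $\pi$ ranges over the partitions of $\{1,\dots,j\}$. In particular, $n^{j/2}\|k_j\|=O(1)$.

Let $I=\{1,\dots,a\}$, and write each $M_B$ as $M_{B\cap I}\otimes M_{B\setminus I}$ plus a remainder. The terms without a remainder add up to a joint cumulant of two independent families, which is zero. Every other term is bounded by (a) and (2), since operator norms multiply under tensor products.

(c) We have
$$
\|M_j(u_1,\dots,u_c,\cdot)\|^2\le\varepsilon^{2c}\iint|\langle h_g,h_{g'}\rangle|^{j-c}dg\,dg'=\varepsilon^{2c}n^{c-j}\mathrm E|Z_n|^{j-c}.
$$
Now use (6).

(d) Let $\pi\ne\pi'$. After exchanging them if necessary, some block $B'$ of $\pi'$ meets a block of $\pi$ without containing it. View both tensors as operators between the variables in $B'$ and the remaining ones. Then $k_{\pi'}$ has rank one, while $k_\pi$ has operator norm $o(n^{-j/2})$ by (b). Hence $n^j\langle k_\pi,k_{\pi'}\rangle\to0$, and
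$$
\mathrm EZ_n^j=\sum_\pi\prod_{B\in\pi}n^{|B|}\|k_B\|^2+o(1).
$$
This is the recursion that defines the cumulants of $Z$. ∎

Let $\mathcal D=\sum_{j=1}^m\mathcal C(k_j)$. This operator on $\mathcal V_m$ is nilpotent, and it is bounded uniformly in $n$ by (4). The next lemma shows that the alternative acts on $\mathcal V_m$ in a way that does not depend on $g$.

**Lemma 2.** *Uniformly in $T\in\mathcal V_m$, $\;\mathrm E\,|T(U^g)-(e^{\mathcal D}T)(U)|^2=o(1)\|T\|^2$, where the expectation also averages over $g$.*

*Proof.* The operator $\mathcal D^l/l!$ sums the contractions with cumulants over all unordered families of $l$ disjoint sets. By (6),
$$
e^{\mathcal D}=\sum_{j=0}^m\mathcal C(M_j)=\int\mathcal A_g\,dg=:\mathcal A .
$$
By (5), the difference to be bounded is
$$
\sum_CJ_g^{\otimes C}(\mathcal A_gT-\mathcal AT)_C+\sum_C(J_g^{\otimes C}-I_g^{\otimes C})(\mathcal AT)_C .
$$
Apply (4) with $K=h_g^{\otimes j}-M_j$, together with Lemma 1(a). The first sum has second moment $O(D_n^{-1/2})\|T\|^2$.

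In the second sum, replace one factor $J_g$ by $I_g$ at a time. Its second moment is at most a constant times
$$
\Big\|\int(J_g-I_g)^*(J_g-I_g)\,dg\Big\|\;\|\mathcal AT\|^2,\tag{7}
$$
which is $O(\varepsilon)\|T\|^2$. ∎

Write $\partial_iT=\sum_{B\ni i}T_B$.

**Lemma 3.** *Uniformly in $T\in\mathcal V_m$, $j\le m$ and $i\le n$,*
$$
\Big\|\sum_{l=1}^n\partial_lS_j\,\partial_lT-j\,\mathcal C(k_j)T\Big\|=o(1)\|T\|,\qquad \|T\,\partial_iS_j\|=o(1)\|T\| .
$$

*Proof.* Both expressions belong to $\mathcal V_{2m}$, so we test them against $R\in\mathcal V_{2m}$. First,
$$
\mathrm E_0\Big[R\sum_l\partial_lS_j\,\partial_lT\Big]=\sum_{|A|=j}\sum_{B,C}|A\cap B|\;\mathrm E_0[k_j(U_A)T_BR_C].
$$
A term vanishes unless every index that occurs lies in at least two of $A,B,C$. We may thus write
$$
A=A_0\cup A_1\cup A_2,\qquad B=A_0\cup A_1\cup F,\qquad C=A_0\cup A_2\cup F,
$$
with disjoint sets $A_0,A_1,A_2,F$. Fix the sizes $c,a,b$ of $A_0,A_1,A_2$.

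Integrate first over the variables in $A_1\cup A_2$, and then apply Cauchy–Schwarz to the others. This gives
$$
|\mathrm E_0[k_j(U_A)T_BR_C]|\le\gamma\,\|T_B\|\|R_C\|,\qquad \gamma:=\sup_{u_1,\dots,u_c}\|k_j(u_1,\dots,u_c,\cdot)\|_{a,b}.\tag{8}
$$
Now apply Cauchy–Schwarz to the sums over $A_1$ and $A_2$, and then to the sum over $(A_0,F)$. The terms with the given sizes contribute $O(\gamma n^{(a+b)/2})\|T\|\|R\|$.

By Lemma 1, $\gamma n^{(a+b)/2}$ is always bounded, and it is $o(1)$ if $c\ge1$ or $ab\ge1$. The terms with $c=a=0$ have weight $|A\cap B|=0$. Those with $c=b=0$ add up to $j\langle\mathcal C(k_j)T,R\rangle$. This proves the first estimate.

For the second, we sum the same expectations with weight $\mathbb I[i\in A]$. If $i\in A_0$, then $c\ge1$. If $i\in A_1\cup A_2$, fixing this index saves a factor $n^{-1/2}$ in the Cauchy–Schwarz step. ∎

*Proof of Theorem 1.* Lemma 1(d) gives $\kappa_j\ge0$. By (2), all moments of $Z$ are nonnegative. The odd ones give $\mathrm E\sinh(tZ_-)\le\mathrm E\sinh(tZ_+)$ for $t\ge0$, so $\mathrm Ee^{tZ}<\infty$ if and only if $\mathrm Ee^{t|Z|}<\infty$. Hence $\mathrm Ee^{tZ}=\sum_jt^j\mathrm EZ^j/j!$ in $[1,\infty]$. Equation (1) now follows from the moment–cumulant identity for power series with nonnegative coefficients.

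Write $\Delta_n=\Delta_{n,m}$. Let $\mathbf Y$ be a vector of fixed length with entries in $\mathcal V_m$, bounded in $L^2$, and let $\psi$ be smooth with compact support. We have $jS_j=\sum_i\partial_iS_j$. Moreover, $\partial_iS_j$ is centered in $U_i$, and $\mathbf Y-\partial_i\mathbf Y$ does not depend on $U_i$. Therefore
$$
j\,\mathrm E_0[S_j\psi(\mathbf Y)]=\sum_i\mathrm E_0\big[\partial_iS_j\{\psi(\mathbf Y)-\psi(\mathbf Y-\partial_i\mathbf Y)\}\big].
$$
Replace the bracket by $\nabla\psi(\mathbf Y)'\partial_i\mathbf Y$. By Cauchy–Schwarz and the second estimate of Lemma 3, the error is at most a constant times
$$
\sum_i\mathrm E_0\big[|\partial_iS_j|\,|\partial_i\mathbf Y|^2\big]=o(1)\sum_i\|\partial_i\mathbf Y\|^2\le o(1)\,m\|\mathbf Y\|^2 .
$$
The first estimate of Lemma 3 then yields
$$
\mathrm E_0[\Delta_n\psi(\mathbf Y)]=\mathrm E_0[\nabla\psi(\mathbf Y)'\mathcal D\mathbf Y]+o(1).\tag{9}
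$$
This holds uniformly over $\mathbf Y$ bounded in $L^2$ and $\psi$ bounded in $C^2$.

Next, $\mathcal C(k_l)S_j=0$ for $l>j$, and $\mathcal C(k_j)S_j=\binom nj\|k_j\|^2\to\kappa_j/j!$. For $l<j$, Lemma 1 gives
$$
\|\mathcal C(k_l)S_j\|^2\le n^{j+l}\|k_j\|_{l,j-l}^2\|k_l\|^2\to0 .
$$
Hence, in $L^2$ and uniformly in $t\in[0,1]$,
$$
\mathcal D\Delta_n=\sigma_m^2+o(1),\qquad e^{t\mathcal D}\Delta_n=\Delta_n+t\sigma_m^2+o(1).\tag{10}
$$
Taking $\mathbf Y=\Delta_n$ in (9) shows that every weak limit of $\Delta_n$ satisfies Stein's equation for $\mathcal N(0,\sigma_m^2)$. This proves (*i*).

For (*ii*), put $\mathbf Y_t=e^{t\mathcal D}(\mathbf T_n,\Delta_n)$ and
$$
\psi_t(x,s)=\psi(x,s)\exp\{(1-t)s-(1-t^2)\sigma_m^2/2\}.
$$
The derivative of $\psi_t$ in $t$ is $(t\sigma_m^2-s)\psi_t$, and that of $\mathbf Y_t$ is $\mathcal D\mathbf Y_t$. By (9) and (10),
$$
\frac d{dt}\mathrm E_0\psi_t(\mathbf Y_t)=\mathrm E_0\big[(\Delta_n+t\sigma_m^2-e^{t\mathcal D}\Delta_n)\psi_t(\mathbf Y_t)\big]+o(1)=o(1),
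$$
uniformly in $t$. Comparing $t=1$ with $t=0$ and using Lemma 2, we obtain
$$
\mathrm E_1\psi(\mathbf T_n,\Delta_n)=\mathrm E_0\big[\psi(\mathbf T_n,\Delta_n)e^{\Delta_n-\sigma_m^2/2}\big]+o(1).
$$
The limiting measure has mass one by (*i*), which proves (*ii*).

Part (*iii*) follows by passing to subsequences along which $(\mathbf T_n,\Delta_n)$ converges, and applying the Neyman–Pearson lemma in the limit. ∎

## B Proofs of Section 4

Let $N_\rho$ be the Markov operator that keeps each observation with probability $\rho$ and otherwise redraws it from $\nu$. It multiplies $T_B$ by $\rho^{|B|}$, and $N_\rho L_\tau=L_{\rho\tau}$.

**Lemma 4.** *If $\limsup_nd_{\rm TV}({\rm P}_0,{\rm P}_1)<1$, then ${\rm P}_\tau$ is contiguous to ${\rm P}_0$ for every $\tau<1$.*

*Proof.* We first prove an inequality on an arbitrary product probability space. Let $R_s$ resample each coordinate with probability $1-e^{-s}$. If $0\le\varphi\le1$ and $\mathrm E\varphi\ge c>0$, then
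$$
-\mathrm E\log R_s\varphi\le\max\{2\log(2/c),\ 8/(cs)\}.\tag{11}
$$
By monotone convergence, we may assume that $\varphi$ is bounded away from zero. Put $w=R_s\varphi$ and $v(s)=-\mathrm E\log w$, and let $w^{(i)}$ denote $w$ with its $i$th coordinate resampled. The inequality $(x-y)^2/(xy)\ge\log^2(x/y)$ and the Efron–Stein inequality give
$$
v'(s)=-\frac12\sum_i\mathrm E\,\frac{(w-w^{(i)})^2}{w\,w^{(i)}}\le-{\rm Var}[\log w].
$$
Since ${\rm P}[w\ge c/2]\ge c/2$, this variance is at least $cv^2/8$ as long as $v\ge2\log(2/c)$. Integrating the differential inequality gives (11).

Suppose now that contiguity fails. Along a subsequence, there are tests $\phi$ with $\mathrm E_0\phi\to0$ and $\mathrm E_\tau\phi\ge c>0$. Averaging over $G$, we may take $\phi$ invariant, so that its power is at least $c$ at every $g$.

Put $Q_\tau=(1+\tau h)\nu$ and $\eta=(1-\tau)/2$. As $Q_\tau\le2\nu$, we can write
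$$
\tau\delta_u+(1-\tau)\nu=\eta Q_\tau+(1-\eta)K(u,\cdot)
$$
for a Markov kernel $K$. Integrating against $Q_1$ shows that $Q_1K=Q_\tau$. It follows that $N_\tau\phi=R_s(K^{\otimes n}\phi)$, where $R_s$ resamples from $Q_1$ and $1-e^{-s}=\eta$. Moreover, $K^{\otimes n}\phi$ has mean at least $c$ under $Q_1^{\otimes n}$.

By (11) and the invariance of $N_\tau\phi$, the expectation $\mathrm E_1[-\log N_\tau\phi]$ is bounded. On the other hand, $\mathrm E_0N_\tau\phi=\mathrm E_0\phi\to0$. For $\delta_n\to0$ slowly enough, the test that rejects when $N_\tau\phi>\delta_n$ has both error probabilities tending to zero. This contradicts the hypothesis. ∎

**Lemma 5.** *If ${\rm P}_\tau$ is contiguous to ${\rm P}_0$ for some $\tau>0$, then all moments of $Z_n$ are bounded.*

*Proof.* Rescaling $h$, we take $\tau=1$. Put $b_j=n^j\|M_{2j}\|_{j,j}$. As operators, $M_{2j}\succeq M_j\otimes M_j$, so $0\le\mathrm EZ_n^j\le b_j$ by (2). We show by induction that $b_j=O(1)$, starting from $b_0=1$.

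We may assume $b_j>0$. Let $t^1,\dots,t^d$ be an orthonormal basis of the top eigenspace of $M_{2j}$. This space is invariant under $G$ and consists of symmetric tensors. Hence $\sum_l\langle t^l,h_g^{\otimes j}\rangle^2$ does not depend on $g$, and equals its average $d\,n^{-j}b_j$. Define
$$
T^l=\binom nj^{-1/2}\sum_{|A|=j}t^l(U_A),\qquad W=\frac1d\sum_{l=1}^d(T^l)^2 .
$$
Then $\mathrm E_0W=1$, so $W$ is tight under ${\rm P}_1$ by contiguity.

Under ${\rm P}_{1,g}$, the means $\mu_g^l$ of the $T^l$ satisfy $d^{-1}\sum_l(\mu_g^l)^2=\binom njn^{-j}b_j$. By (4) and (5), the variance of each $T^l$, averaged over $g$, is at most $4^j\sum_{i<j}b_i=O(1)$. Thus, under ${\rm P}_1$,
$$
\sqrt W\ge\Big\{\binom njn^{-j}b_j\Big\}^{1/2}-O_{\rm P}(1).
$$
Tightness forces $b_j=O(1)$. ∎

*Proof of Theorem 2.* Lemmas 4 and 5 give the moment bounds, so Theorem 1 applies. Fix $\tau<\tau'<1$ and $\rho=\tau/\tau'$. By contiguity, $L_\tau$ and $L_{\tau'}$ are uniformly integrable under ${\rm P}_0$.

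Let $R_n$ be the projection of $N_\rho(L_{\tau'}\wedge M)$ on $\mathcal V_m$. Then $\|R_n\|\le M$ and
$$
\mathrm E_0|L_\tau-R_n|\le\mathrm E_0(L_{\tau'}-M)_++\rho^mM .
$$
Given $\delta>0$, we can choose $M$ so that the right-hand side is at most $\delta$ for all large $m$, uniformly in $n$.

Let $(L,R,\Delta)$ be a subsequential weak limit of $(L_\tau,R_n,\Delta_{n,m})$ under ${\rm P}_0$. Uniform integrability and Theorem 1(*ii*) give $\mathrm E[L\mid R,\Delta]=e^{\Delta-\sigma_m^2/2}$. Consequently,
$$
\mathrm E\big|L-e^{\Delta-\sigma_m^2/2}\big|\le2\,\mathrm E|L-R|\le2\delta .
$$
We have shown that
$$
\lim_{m\to\infty}\limsup_n\mathrm E_0\big[\,|L_\tau-e^{\Delta_{n,m}-\sigma_m^2/2}|\wedge1\big]=0 .\tag{12}
$$

If $\sigma_m\to\infty$, then (12) and Theorem 1(*i*) imply that $L_\tau\to0$ in probability. This is impossible for a uniformly integrable sequence with mean one. Hence $\sigma_m^2$ increases to a finite limit, which equals $\sigma^2$ by (1). Parts (*i*) and (*ii*) follow from (12), and Part (*iii*) from the Neyman–Pearson lemma. ∎

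*Proof of Corollary 1.* Take $\nu=\mathcal N(0,I_N)$ and $(1+h)\nu=\mathcal N(x/\sqrt n,I_N)$. For fixed $x$ and $n\to\infty$, three facts hold:

- $n\int h^4d\nu\to0$;
- $Z_n=n(e^{\langle x,gx\rangle/n}-1)\to\langle x,gx\rangle$, uniformly in $g$;
- the squared Hellinger distance between $(1+\tau h)\nu$ and $\mathcal N(\tau x/\sqrt n,I_N)$ is $O(n^{-2})$, uniformly in $\tau$.

Choose $n$ large enough for each member of the given sequence of models, and apply Theorem 2. In the Gaussian sample, the sum is sufficient, and after division by $\sqrt n$ it has the law of $\tau gx+W$. ∎

## C Proofs of Section 5

We use two consequences of a lower bound $\varrho>0$ on the Ricci curvature of a compact manifold with normalized volume $\nu$.

- The heat semigroup at time $t$ is a contraction from $L^2$ to $L^j$ when $e^{2\varrho t}\ge j-1$ (Bakry and Émery, 1985).
- Every probability measure $Q$ satisfies $W_2^2(Q,\nu)\le2\,{\rm KL}(Q\|\nu)/\varrho$ (Otto and Villani, 2000).

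On $\mathcal S^{p-1}$, $\varrho=p-2$. On $SO(p)$, with the elementary antisymmetric matrices taken orthonormal, $\varrho=(p-2)/2$.

*Proof of Theorem 3.* Write $Z_n=\sum_kZ_{n,k}$ with $Z_{n,k}=n\langle h^{(k)},h_g^{(k)}\rangle$. These terms are orthogonal, and $\|Z_{n,k}\|_2=\xi_{n,k}$. Each is an eigenfunction of the Laplacian on $SO(p)$, with eigenvalue $-k(k+p-2)$. Hypercontractivity gives, for $j\ge2$,
$$
\|Z_{n,k}\|_j\le(j-1)^{k(k+p-2)/(p-2)}\,\xi_{n,k}.
$$
The tail $\sum_{k>K}Z_{n,k}$ is bounded by $p^\beta$, and its $L^2$ norm is at most
$$
\sum_{k>K}\xi_{n,k}\le p^\beta d_{p,K+1}^{-1/2}.\tag{13}
$$
Its $L^j$ norm is therefore at most $p^\beta d_{p,K+1}^{-1/j}$, which tends to zero for $K\ge\beta j$. Hence, for constants $c_{j,\beta}$,
$$
\|Z_n\|_j\le c_{j,\beta}\,\xi_n+o(1).\tag{14}
$$
In case (*i*), this gives $Z=0$, and Theorem 1(*ii*) proves the claim. In case (*ii*), it gives the moment bounds that Theorem 1 requires.

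To study $\phi^*$, we may assume $h=\tilde h$, by (3) and because $\|\tilde h\|\le\|h\|$. Let $T$ be the statistic of $\phi^*$, and put $s_n=\sum_{k\le2\beta}\xi_{n,k}$. By (13), $s_n\ge\xi_n-o(1)$.

Theorem 1 of Ebner et al. (2025) states that a standardized Sobolev statistic is asymptotically normal under ${\rm P}_0$ if its kernel has bounded kurtosis and $\sum_kv_k^8d_{p,k}=o\big((\sum_kv_k^4d_{p,k})^2\big)$. Both conditions hold here, the first by hypercontractivity. Thus $T\stackrel{\mathcal D}{\to}\mathcal N(0,\beta)$ under ${\rm P}_0$.

Since $k_1=0$, we have $e^{\mathcal D}T=T+\frac{n-1}{2n}s_n$, and Lemma 2 proves (*ii*). For (*iii*), formula (5) shows that under ${\rm P}_{1,g}$ the statistic $T$ has mean $\frac{n-1}{2n}s_n$. Its variance is at most a constant times
$$
\|T\|^2+\|\mathcal C(h_g)T\|^2\le\beta+n\sum_{k\le2\beta}\frac{\|h^{(k)}\|^2}{d_{p,k}}\le\beta+s_n .
$$
Chebyshev's inequality concludes.

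It remains to treat the case $\sup_n\|h\|<\infty$ with polynomial statistics. Choose a fixed $K\ge2\beta m$ that is at least their degree. Let $\mathcal K$ be the span of the harmonics of degrees $1,\dots,K$. Repeat Appendix A without truncation, for statistics whose components lie in $\mathcal K^{\otimes B}$, and define $M_j$ and $k_j$ from the projection of $h$ on $\mathcal K$. By the bounds above, the overlap of this projection has bounded moments, and its first $m$ moments have the same limits as those of $Z_n$.

The condition $\varepsilon\to0$ was used in three places, which we now repair. By hypercontractivity, the $L^4$ and $L^2$ norms of polynomials of bounded degree in boundedly many observations are comparable, uniformly in $p$.

1. *The norm of $J_g$.* For $\varphi\in\mathcal K$, we have $\|J_g\varphi\|^2\le\|1+h\|\,\|\varphi\|_4^2=O(\|\varphi\|^2)$.

2. *The terms with $c\ge1$ in Lemma 3.* The statistic $R$ can be taken to be a polynomial of bounded degree. Hölder's inequality then gives (8) with $\gamma=O(\|k_j\|)=O(n^{-j/2})$, so that $\gamma n^{(a+b)/2}=O(n^{-1/2})$.

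3. *The bound (7).* Take $(V,V')$ to be an optimal $W_2$ coupling. Then $\mathrm E|V-V'|^2\le2\|h\|^2/(p-2)$. Schur orthogonality and the inequality $1-q_{p,k}(s)/d_{p,k}\le k^2(1-s)$ give, for $\varphi\in\mathcal K$,
$$
\int\mathrm E|\varphi(gV')-\varphi(gV)|^2dg\le K^2\,\mathrm E|V-V'|^2\,\|\varphi\|^2 .
$$
The operator norm in (7) is therefore $O(1/p)$.

All other steps are unchanged. ∎
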